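\documentclass[pra,aps,onecolumn,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.~}}{\hfill$\square$\medskip}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle #2|}
\newcommand{\proj}[1]{\ketbra{#1}{#1}}
\newcommand{\Hal}{H_{\mathrm{al}}}

\begin{document}

\title{Entropic spin alignment for any number of particles with a gapped background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
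The spin alignment conjecture predicts that a mixture of freely chosen states, each padded with copies of a background state $Q$, has least entropy when all free spins point along a maximal eigenvector of $Q$. Z. Song and L. Chen [arXiv:2603.25410] refuted its majorization version for three qubits with $Q$ maximally mixed. We show that the majorization version fails for every $Q$ that is not pure. We then prove the original entropy conjecture whenever the second eigenvalue of $Q$ is at most $1-1/\sqrt2$ times the first. The theorem covers any number of particles, any local dimension, any mixing distribution and arbitrarily entangled states. It yields the quantum capacity of the corresponding platypus channels in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The quantum capacity of a channel is the regularization of its coherent information \cite{Lloyd97,Devetak05}, so evaluating it usually requires an additivity theorem. For the platypus channels, Leditzky \emph{et al.}~\cite{platypus} reduced additivity to a question about the entropy of mixtures. Fix a background state $Q=\sum_{a=0}^{d-1}q_a\proj a$ on $\bbC^d$, where $d\ge2$ and $q_0\ge q_1\ge\cdots\ge q_{d-1}$. Given a probability measure $\mu$ on the subsets of $[n]$ and a state $\rho_I$ on the particles of each subset $I$, put
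\begin{equation}
\label{H}
H=\sum_{I\subseteq[n]}\mu_I\,\rho_I\otimes Q^{\otimes I^c},
\qquad
\Hal=\sum_{I\subseteq[n]}\mu_I\,\proj0^{\otimes I}\otimes Q^{\otimes I^c}.
\end{equation}
We write $S(M)=-\tr M\ln M$ for every positive semidefinite $M$, normalized or not.

\begin{conjecture}[Spin alignment conjecture~\cite{platypus}]
\label{conj:entropy}
$S(H)\ge S(\Hal)$ for all $\mu$ and all $(\rho_I)$.
\end{conjecture}

Alhejji and Knill \cite{AK} proposed a stronger statement. Let $K_r(M)$ be the sum of the $r$ largest eigenvalues of $M$. For matrices of equal trace, $M\preceq M'$ means that $K_r(M)\le K_r(M')$ for all $r$.

\begin{conjecture}[Strong spin alignment conjecture~\cite{AK}]
\label{conj:strong}
$H\preceq\Hal$ for all $\mu$ and all $(\rho_I)$.
\end{conjecture}

Conjecture~\ref{conj:strong} is true for classical states \cite{AK} and for $n\le2$ \cite{Alhejji}. Song and Chen \cite{SC} disproved it for three qubits with $Q=\bbI/2$, and Alhejji and Kelson-Packer \cite{AKP} found a counterexample with product states in the same setting. Song and Chen also conjectured that majorization survives when the $\rho_I$ are marginals of one global state. A proof for three qubits is reported in \cite{ZW}.

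These examples leave Conjecture~\ref{conj:entropy} untouched. Its analogue for R\'enyi entropies of integer order at least two was proved in \cite{AK}. Mitra \cite{Mitra} recently proved the conjecture itself for $n=3$, and for measures under which each particle lies in at most three proper subsets of positive weight. For product measures $\mu$, Tripodo \cite{Tripodo} reports a proof on qubits. (We rely on \cite{Mitra} for the contents of \cite{ZW,Tripodo}.) To our knowledge, there was no mixed $Q$ for which Conjecture~\ref{conj:entropy} was known for all $\mu$, even at $n=4$.

In Sec.~\ref{sec:counter} we extend the counterexample of \cite{SC} to every mixed $Q$. In Sec.~\ref{sec:entropy} we prove our main result: Conjecture~\ref{conj:entropy} holds for all $n$ as soon as $q_1\le(1-1/\sqrt2)\,q_0$.

\section{A counterexample for every mixed background}
\label{sec:counter}

We keep the measure used in \cite{SC,AKP} and choose cyclically symmetric states, so that the spectrum can be found by hand.

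\begin{theorem}
\label{thm:counter}
Conjecture~\ref{conj:strong} holds for the pair $(n,Q)$ if and only if $n\le2$ or $Q$ is pure. In all other cases it is violated by product states arbitrarily close to the aligned ones.
\end{theorem}

\begin{proof}
If $Q$ is pure, then $\Hal$ is pure and majorizes every state. The case $n\le2$ is due to Alhejji \cite{Alhejji}. Now let $q_1>0$. It suffices to treat $n=3$, because further particles can be added to every $I$ in the state $\ket0$.

Label the particles by $j\in\mathbb Z_3$ and let $\mu$ be uniform on pairs. The nonzero eigenvalues of $3\Hal$ are $3q_0$ and three copies of each nonzero $q_a$ with $a\ge1$. Hence $K_3(3\Hal)=3q_0+2q_1$. For $0<g<1$, set
\begin{equation}
\ket{u_\pm}=\sqrt{\tfrac{1+g}2}\,\ket0\pm\sqrt{\tfrac{1-g}2}\,\ket1,
\qquad
3H=\sum_{j\in\mathbb Z_3}Q_j\otimes\proj{u_+}_{j+1}\otimes\proj{u_-}_{j+2}.
\end{equation}
Then $3H\ge\sum_{j}\sum_{b=0,1}\proj{v_{j,b}}$, where $\ket{v_{j,b}}=\sqrt{q_b}\,\ket b_j\ket{u_+}_{j+1}\ket{u_-}_{j+2}$. The Gram matrix of these six vectors has trace $3(q_0+q_1)$ and is block circulant. Since $\langle u_-|u_+\rangle=g$, it is unitarily equivalent to the direct sum of the three $2\times2$ matrices
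\begin{equation}
G_z=\sqrt{Q'}\,\big(\bbI+gz\ketbra{u_-}{u_+}+g\bar z\ketbra{u_+}{u_-}\big)\sqrt{Q'},
\qquad z^3=1,\quad Q'=\diag(q_0,q_1).
\end{equation}
We have $G_1=\diag\big(q_0(1+g+g^2),\,q_1(1-g+g^2)\big)$. For $z\ne1$, the matrix $G_z$ has determinant $q_0q_1(1-g^2)^2$ and second diagonal entry $q_1(1+g(1-g)/2)\ge q_1$. Its smaller eigenvalue is therefore at most $q_0(1-g^2)^2$. Subtracting these two eigenvalues and $q_1(1-g+g^2)$ from the trace gives
\begin{equation}
K_3(3H)-K_3(3\Hal)\ge(1-g)\big[gq_1-2q_0(1-g)(1+g)^2\big].
\end{equation}
If $0<1-g\le q_1/(9q_0)$, then $gq_1\ge\frac89q_1>2q_0(1-g)(1+g)^2$, and the right side is positive.
\end{proof}

\section{A proof of the entropy conjecture for gapped backgrounds}
\label{sec:entropy}

By Theorem~\ref{thm:counter}, majorization cannot establish Conjecture~\ref{conj:entropy} for any mixed $Q$. We now argue with the entropy directly. Throughout this section,
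\begin{equation}
\gamma:=1-1/\sqrt2\approx0.293.
\end{equation}

\begin{theorem}
\label{thm:main}
Suppose that $q_1\le\gamma q_0$. Then $S(H)\ge S(\Hal)$ for every $n$, every probability measure $\mu$ on the subsets of $[n]$, and every tuple of states $(\rho_I)_{I\subseteq[n]}$.
\end{theorem}

For a qubit background $\diag(1-s,s)$, the hypothesis reads $s\le1/(3+\sqrt2)\approx0.2265$. It also holds for $Q=\epsilon\proj0+(1-\epsilon)\bbI/d$ whenever $(1+\sqrt2)/d\le\epsilon\le1$. In large dimension, $Q$ may thus be close to maximally mixed in trace distance.

We borrow two devices. As in \cite{SWTF,Mitra}, we write the entropy as an integral of log-determinants \cite{JM} and factor out a fixed part by Sylvester's identity. As in \cite{Mitra}, we apply one linear map at a given particle to all terms in which that particle is free. In \cite{Mitra} this map must preserve every weight $\mu_I$, which is the source of the restriction to three subsets.

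Here we use a small random map and let the weights fluctuate. On average, the fluctuation lowers $S(\Hal)$ by at most a classical Fisher information. The next lemma will show that $S(H)$ drops by at least the same amount. For $A=0$, it expresses the known fact that the Bogoliubov--Kubo--Mori metric dominates the Fisher information of a measurement \cite{Petz}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm, and $\{\cdot,\cdot\}$ for the anticommutator.

\begin{lemma}
\label{lem:key}
Let $\mathcal H,\mathcal K$ be finite-dimensional Hilbert spaces. Let $A\ge0$ act on $\mathcal H$, let $V,W:\mathcal K\to\mathcal H$ be linear, and let $B$ be a normal operator on $\mathcal K$. For $t>0$, put
\begin{equation}
R=(t+A)^{-1},\qquad \Delta=(t+\gamma A)^{-1}-R,\qquad X=\bbI+V^\dagger RV,\qquad C=V^\dagger RW.
\end{equation}
Then
\begin{equation}
\label{key}
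\int_0^\infty\Big[\tr\big(X^{-1}C^\dagger X^{-1}C\big)+\tr\big(X^{-1}W^\dagger\Delta W\big)\Big]dt
\ \ge\ 2\re\tr\big(B^\dagger V^\dagger W\big)-\|VB\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $\mathcal I\in[0,\infty]$. We first pass to a frame in which $X$ is the identity. Let $\Theta(t)$ solve the linear differential equation
\begin{equation}
\Theta'=\tfrac12X^{-1}V^\dagger R^2V\,\Theta,\qquad \lim_{t\to\infty}\Theta(t)=\bbI .
\end{equation}
The solution exists on $(0,\infty)$ because the coefficient is continuous and is $O(t^{-2})$ at infinity. From $X'=-V^\dagger R^2V$ we get $(\Theta^\dagger X\Theta)'=0$. Thus $\Theta^\dagger X\Theta=\bbI$ and $\Theta\Theta^\dagger=X^{-1}\le\bbI$. Define
\begin{gather}
U=V\Theta,\qquad Z=W\Theta,\qquad Y=U^\dagger RZ,\qquad N=t\,U^\dagger R^2U,\\
P_1=t\,U^\dagger AR^3U,\qquad P_2=U^\dagger A^2R^3U,\qquad P=P_1+P_2=U^\dagger AR^2U.
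\end{gather}
The operators $N,P_1,P_2$ are positive semidefinite, and
\begin{equation}
\label{bounds}
N+P=U^\dagger RU=\bbI-\Theta^\dagger\Theta\le\bbI,
\qquad
\mathcal I=\int_0^\infty\big[\|Y\|_2^2+\tr(Z^\dagger\Delta Z)\big]dt .
\end{equation}

Next we express both terms on the right of (\ref{key}) as integrals. The differential equation now reads $\Theta'=\Theta N/(2t)$. Moreover $(tR)'=AR^2$, $(t^2R^2)'=2tAR^3$ and $(tAR^2)'=A^2R^3-tAR^3$. The product rule gives
\begin{equation}
\label{derivs}
(tY)'=U^\dagger AR^2Z+\tfrac12\{N,Y\},\qquad
(tN)'=2P_1+N^2,\qquad
(tP)'=P_2-P_1+\tfrac12\{N,P\}.
\end{equation}
By (\ref{bounds}), $\|R^{1/2}U\|\le1$, so $Y$ and $U^\dagger AR^2Z$ have operator norm at most $t^{-1/2}\|W\|$. Hence the right sides in (\ref{derivs}) are integrable at $0$, and $tY$, $tN$, $tP$ tend to zero as $t\to0$. As $t\to\infty$, the right sides are $O(t^{-2})$, while $tY\to V^\dagger W$, $tN\to V^\dagger V$ and $tP\to0$. Introduce the finite nonnegative numbers
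\begin{equation}
k_j=\int_0^\infty\tr(B^\dagger P_jB)\,dt\quad(j=1,2),
\qquad
\omega=\frac14\int_0^\infty\big\|[N,B]\big\|_2^2\,dt .
\end{equation}
Integrating (\ref{derivs}), we find
\begin{align}
\tr(B^\dagger V^\dagger W)&=\int_0^\infty\Big[\tr\big((UB)^\dagger AR^2Z\big)+\tfrac12\tr\big(\{N,B\}^\dagger Y\big)\Big]dt,\label{id1}\\
\|VB\|_2^2&=2k_1+\int_0^\infty\|NB\|_2^2\,dt,\label{id2}\\
k_2-k_1&=-\frac12\int_0^\infty\tr\big(B^\dagger\{N,P\}B\big)\,dt.\label{id3}
\end{align}

We estimate the two terms of (\ref{id1}) separately. The commuting positive semidefinite operators
\begin{equation}
\Delta=(1-\gamma)A(t+\gamma A)^{-1}R
\qquad\text{and}\qquad
\widetilde\Delta:=(1-\gamma)^{-1}A(t+\gamma A)R^3
\end{equation}
satisfy $\widetilde\Delta^{1/2}\Delta^{1/2}=AR^2$ and $U^\dagger\widetilde\Delta U=(P_1+\gamma P_2)/(1-\gamma)$. Therefore
\begin{equation}
\label{est1}
2\re\tr\big((UB)^\dagger AR^2Z\big)\le\tr(Z^\dagger\Delta Z)+\frac{\tr\big(B^\dagger(P_1+\gamma P_2)B\big)}{1-\gamma}.
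\end{equation}
Since $B$ is normal, $\|NB\|_2=\|BN\|_2$. The parallelogram law then gives
\begin{equation}
\label{est2}
\re\tr\big(\{N,B\}^\dagger Y\big)\le\|Y\|_2^2+\tfrac14\|\{N,B\}\|_2^2
=\|Y\|_2^2+\|NB\|_2^2-\tfrac14\big\|[N,B]\big\|_2^2 .
\end{equation}
Inserting (\ref{est1}) and (\ref{est2}) into (\ref{id1}) and subtracting (\ref{id2}), we obtain
\begin{equation}
\label{remainder}
2\re\tr(B^\dagger V^\dagger W)-\|VB\|_2^2-\mathcal I\le\frac{k_1+\gamma k_2}{1-\gamma}-2k_1-\omega .
\end{equation}

It remains to bound $k_2$. In an orthonormal eigenbasis of $B$, with eigenvalues $b_j$,
\begin{equation}
\tfrac12\tr\big(B^\dagger\{N,P\}B\big)=\tr\big(|B|N|B|P\big)+\tfrac12\sum_{j,l}\big(|b_j|-|b_l|\big)^2N_{jl}P_{lj}.
\end{equation}
The first term on the right is nonnegative. In the second we use $(|b_j|-|b_l|)^2\le|b_j-b_l|\,(|b_j|^2+|b_l|^2)^{1/2}$ and the Cauchy--Schwarz inequality. This yields
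\begin{equation}
-\tfrac12\tr\big(B^\dagger\{N,P\}B\big)\le\frac1{\sqrt2}\big\|[N,B]\big\|_2\|PB\|_2\le\gamma\|PB\|_2^2+\frac1{8\gamma}\big\|[N,B]\big\|_2^2 .
\end{equation}
Also $P^2=U^\dagger AR^{3/2}\,(R^{1/2}UU^\dagger R^{1/2})\,R^{3/2}AU\le P_2$, because $\|R^{1/2}U\|\le1$. So (\ref{id3}) implies
\begin{equation}
(1-\gamma)k_2\le k_1+\frac{\omega}{2\gamma}.
\end{equation}
The right side of (\ref{remainder}) is consequently at most $\big[(1-\gamma)^{-2}-2\big](k_1+\omega/2)$, which vanishes for $\gamma=1-1/\sqrt2$.
\end{proof}

To apply the lemma, we absorb the weights into the states. For a tuple $\psi=(\ket{\psi_I})_{I\subseteq[n]}$ of unnormalized vectors $\ket{\psi_I}\in(\bbC^d)^{\otimes I}$, put $\mu_I=\langle\psi_I|\psi_I\rangle$ and $\|\psi\|^2=\sum_I\mu_I$. Let $\Hal(\mu)$ be given by (\ref{H}), and define
\begin{equation}
H(\psi)=\sum_I\proj{\psi_I}\otimes Q^{\otimes I^c},\qquad
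\delta(\psi)=S\big(H(\psi)\big)-S\big(\Hal(\mu)\big).
\end{equation}
The function $\delta$ is continuous. It satisfies $\delta(c\psi)=|c|^2\delta(\psi)$, since the two operators have the same trace.

Fix a particle $i$ and a level $a\ge1$. For $\zeta\in\bbC$ with $|\zeta|=r<1$, consider the operator
\begin{equation}
M_\zeta=\bbI+\zeta\ketbra0a+\big(\sqrt{1-r^2}-1\big)\proj a
\end{equation}
on particle $i$. Let $\psi^\zeta$ arise from $\psi$ by applying $M_\zeta$ to every $\ket{\psi_I}$ with $i\in I$, and let $\mu^\zeta$ be its weights. We write $\bbE$ for the average over the four solutions of $\zeta^4=r^4$. Then $\bbE\,\zeta=\bbE\,\zeta^2=0$, and
\begin{equation}
\label{MM}
M_\zeta^\dagger M_\zeta=\bbI+\zeta\ketbra0a+\bar\zeta\ketbra a0,\qquad \bbE\,M_\zeta^\dagger M_\zeta=\bbI,\qquad \bbE\,\mu^\zeta=\mu .
\end{equation}

\begin{proposition}
\label{prop:step}
If $q_a\le\gamma q_0$, then for every $\psi$ we have $\bbE\,\delta(\psi^\zeta)\le\delta(\psi)+o(r^2)$ as $r\to0$.
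\end{proposition}

\begin{proof}
Let $\mathcal F$ be the family of sets $I$ with $i\in I$ and $\mu_I>0$. Only these terms change. By (\ref{MM}), their weights become $\mu_I^\zeta=\mu_I+2\re(\zeta c_I)$, where $c_I=\langle\psi_I|\,(\ketbra0a)_i\,|\psi_I\rangle$. Set
\begin{equation}
\mathcal J=\sum_{I\in\mathcal F}|c_I|^2/\mu_I .
\end{equation}

We begin with the aligned operator. Let $p(x|I)$, for $x\in\{0,\ldots,d-1\}^n$, be the diagonal entries of $\proj0^{\otimes I}\otimes Q^{\otimes I^c}$. The function
\begin{equation}
S\big(\Hal(\mu)\big)+\sum_I\mu_I\ln\mu_I=\sum_{I,x:\ p(x|I)>0}p(x|I)\,\mu_I\ln\frac{\mu_I}{\sum_J\mu_Jp(x|J)}
\end{equation}
is convex on nonnegative vectors $\mu$, by the joint convexity of $u\ln(u/v)$. Jensen's inequality and Taylor expansion give
\begin{equation}
\label{classical}
S\big(\Hal(\mu)\big)-\bbE\,S\big(\Hal(\mu^\zeta)\big)\le\sum_{I\in\mathcal F}\big[\bbE\,\mu_I^\zeta\ln\mu_I^\zeta-\mu_I\ln\mu_I\big]=r^2\mathcal J+O(r^3).
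\end{equation}

We turn to $H(\psi)$, writing particle $i$ as the first tensor factor. The terms with $i\notin I$ add up to $A=Q\otimes L$ for some $L\ge0$. On $\mathcal K=\bigoplus_{I\in\mathcal F}(\bbC^d)^{\otimes I^c}$, define
\begin{equation}
V:(\ket{\xi_I})_{I\in\mathcal F}\mapsto\sum_{I\in\mathcal F}\ket{\psi_I}\otimes(\sqrt Q)^{\otimes I^c}\ket{\xi_I},
\qquad W=(\ketbra0a)_i\,V,
\qquad B=\bigoplus_{I\in\mathcal F}\frac{c_I}{\mu_I}\,\bbI .
\end{equation}
The $I$th diagonal blocks of $V^\dagger V$ and $V^\dagger W$ have traces $\mu_I$ and $c_I$. Hence the right side of (\ref{key}) equals $\mathcal J$. We use the notation $R,\Delta,X,C$ of Lemma~\ref{lem:key}.

Since $H(\psi^\zeta)=A+M_\zeta VV^\dagger M_\zeta^\dagger$, Sylvester's identity gives
\begin{equation}
\det\big(t+H(\psi^\zeta)\big)=\det(t+A)\det X_\zeta,\qquad X_\zeta:=\bbI+V^\dagger M_\zeta^\dagger RM_\zeta V .
\end{equation}
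Here $R=\sum_b\proj b\otimes R_b$ with $R_b=(t+q_bL)^{-1}$. Multiplying out, we get
\begin{equation}
X_\zeta=X+\zeta C+\bar\zeta C^\dagger-r^2D,\qquad D:=V^\dagger\big[\proj a\otimes(R_a-R_0)\big]V .
\end{equation}
The hypothesis $q_a\le\gamma q_0$ implies $R_a\ge(t+\gamma q_0L)^{-1}$, and so $D\ge W^\dagger\Delta W\ge0$.

Let $f_r(t)=\ln\det X-\bbE\ln\det X_\zeta$. As $\ln\det$ is concave and increasing and $\bbE\,X_\zeta\le X$, we have $f_r\ge0$. For fixed $t$, expansion to second order gives
\begin{equation}
\lim_{r\to0}r^{-2}f_r(t)=\tr\big(X^{-1}C^\dagger X^{-1}C\big)+\tr\big(X^{-1}D\big).
\end{equation}
For $\lambda\ge0$ one has $\int_0^T\ln(1+\lambda/t)\,dt=\lambda(1+\ln T)-\lambda\ln\lambda+o(1)$ as $T\to\infty$. We sum this over the eigenvalues of $H(\psi)$ and of $H(\psi^\zeta)$. The linear terms cancel because $\bbE\tr H(\psi^\zeta)=\tr H(\psi)$, leaving
\begin{equation}
S\big(H(\psi)\big)-\bbE\,S\big(H(\psi^\zeta)\big)=\int_0^\infty f_r(t)\,dt .
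\end{equation}
Fatou's lemma and Lemma~\ref{lem:key} now yield
\begin{equation}
\label{quantum}
\liminf_{r\to0}\,r^{-2}\Big[S\big(H(\psi)\big)-\bbE\,S\big(H(\psi^\zeta)\big)\Big]\ge\mathcal J .
\end{equation}
The claim follows from (\ref{classical}) and (\ref{quantum}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By concavity of $S$, we may take all $\rho_I$ pure. We must then show that $\delta(\psi)\ge0$ when $\|\psi\|=1$. We measure misalignment by
\begin{equation}
\nu(\psi)=\sum_{i=1}^n\sum_{a\ge1}\nu_{i,a}(\psi),
\qquad
\nu_{i,a}(\psi)=\sum_{I\ni i}\langle\psi_I|\,(\proj a)_i\,|\psi_I\rangle,
\end{equation}
so that $0\le\nu(\psi)\le n\|\psi\|^2$. Fix $\varepsilon>0$ and put $F=\delta+\varepsilon\nu$. Let $\psi$ minimize the continuous function $F$ on the unit sphere. By homogeneity, $F(\phi)\ge F(\psi)\|\phi\|^2$ for every tuple $\phi$.

Take any $i$ and any $a\ge1$, and form $\psi^\zeta$. Since $\bbE\|\psi^\zeta\|^2=1$, we have $\bbE\,F(\psi^\zeta)\ge F(\psi)$. By (\ref{MM}), the contribution to $\nu$ of each particle other than $i$ is unchanged on average. At particle $i$,
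\begin{equation}
M_\zeta^\dagger\big(\bbI-\proj0\big)M_\zeta=\bbI-\proj0-r^2\proj a .
\end{equation}
Thus $\bbE\,\nu(\psi^\zeta)=\nu(\psi)-r^2\nu_{i,a}(\psi)$, and Proposition~\ref{prop:step} gives
\begin{equation}
0\le\bbE\,F(\psi^\zeta)-F(\psi)\le-\varepsilon r^2\nu_{i,a}(\psi)+o(r^2).
\end{equation}
It follows that $\nu_{i,a}(\psi)=0$ for all $i$ and all $a\ge1$. Each $\ket{\psi_I}$ is then a multiple of $\ket0^{\otimes I}$, so the minimum of $F$ is $0$. Hence $\delta\ge-\varepsilon n$ on the unit sphere. Letting $\varepsilon\to0$ proves the theorem.
\end{proof}

{\bf Remark.}
The argument never uses that different particles share a dimension or a background. It applies equally to backgrounds $Q_1,\ldots,Q_n$ that each satisfy the gap condition. Also, the $\rho_I$ may be the marginals of a global state. The entropy inequality predicted by the compatible-marginal conjecture of \cite{SC} therefore holds for all $n$ when $q_1\le\gamma q_0$.

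\medskip
We finally return to channel capacities. The platypus channel with background $Q$ has input space $\bbC\ket*\oplus\bbC^d$, receiver $\mathsf B$, environment $\mathsf E$, and isometry
\begin{equation}
\ket*\mapsto\sum_b\sqrt{q_b}\,\ket b_{\mathsf B}\ket b_{\mathsf E},\qquad \ket a\mapsto\ket*_{\mathsf B}\ket a_{\mathsf E}\quad(0\le a\le d-1).
\end{equation}
The passage from spin alignment to additivity is due to Leditzky \emph{et al.}~\cite{platypus}, and additivity for $d=2$ is reported in \cite{Tripodo}. Theorem~\ref{thm:main} gives the following in every dimension.

\begin{corollary}
If $q_1\le\gamma q_0$, the quantum capacity of this channel is
\begin{equation}
\label{capacity}
\max_{0\le p\le1}\ \big(p+(1-p)q_0\big)\,h\!\left(\frac{p}{p+(1-p)q_0}\right)
\end{equation}
nats, where $h$ is the binary entropy.
\end{corollary}

\begin{proof}
Take any input to $n$ uses. Let $\mu_I\rho_I$ be its diagonal block in which exactly the inputs in $I$ lie in $\bbC^d$. The environment is then in the state $H$ of (\ref{H}). Let $(I,x)$ have distribution $\mu_Ip(x|I)$, and write $S$ also for Shannon entropy. Pinching the receiver's state according to the positions of $\ket*$ gives $S(\mathsf B)\le S(I,x)$. Theorem~\ref{thm:main} gives $S(\mathsf E)\ge S(x)$. So the coherent information is at most
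\begin{equation}
S(I|x)\le\sum_{i=1}^nS(\mathbf 1_{i\in I}\,|\,x_i).
\end{equation}
The $i$th summand is the expression in (\ref{capacity}) at $p=\Pr(i\in I)$. The single-use input $p\proj0+(1-p)\proj*$ attains that expression. The capacity theorem \cite{Lloyd97,Devetak05} finishes the proof.
\end{proof}

\section{Conclusion and outlook}

From three particles on, the strong spin alignment conjecture fails for every mixed background. The entropy conjecture nevertheless holds for any number of particles when $q_1\le(1-1/\sqrt2)\,q_0$.

We have not settled Conjecture~\ref{conj:entropy} for larger ratios $q_1/q_0$, which include the maximally mixed background. Sharpening Lemma~\ref{lem:key} cannot close this range. Indeed, for scalars $A=B=1$ and $V=W\to0$, inequality (\ref{key}) becomes $\ln(1/\gamma)\ge1$, so it fails for every constant $\gamma>1/e$. Backgrounds with a small gap therefore need a further idea. The compatible-marginal majorization conjecture of \cite{SC} also remains open in general.

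\end{document}
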